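\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumption}{Assumption S}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\ol}{\overline}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Free decay and the weak null condition for cubic NLS systems]
{A Complete Criterion for Free Decay in Cubic NLS Systems and Global Existence under the Weak Null Condition}
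\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all two-component, gauge-invariant cubic Schr\"odinger systems on the line, with real coefficients, whose small solutions are global and satisfy the free decay estimate. The criterion is an explicit condition on a $3\times3$ matrix. Outside a null set of coefficients, its failure produces finite-time blow-up from arbitrarily small weighted data. For exponentially localized data and any number of components, we obtain global existence and asymptotics under a weak null condition which lets the reduced ODE flow grow exponentially. A four-component example shows that polynomial weights do not suffice for these asymptotics.
\end{abstract}

\maketitle

\section{Introduction}
We study small solutions $u=(u_1,u_2):\R\times\R\to\C^2$ of the Cauchy problem
\begin{equation}\label{NLS}
 i\pt_tu+\tfrac12\pt_x^2u=F(u),\qquad u(0)=u_0,
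\end{equation}
where
\begin{equation}\label{F}
\begin{aligned}
F_1&=c_1|u_1|^2u_1+c_2|u_1|^2u_2+c_3u_1^2\ol{u_2}+c_4u_1|u_2|^2+c_5\ol{u_1}u_2^2+c_6|u_2|^2u_2,\\
F_2&=c_7|u_1|^2u_1+c_8|u_1|^2u_2+c_9u_1^2\ol{u_2}+c_{10}u_1|u_2|^2+c_{11}\ol{u_1}u_2^2+c_{12}|u_2|^2u_2
\end{aligned}
\end{equation}
and $c_j\in\R$. Our goal is to decide, for every choice of the coefficients, whether small solutions are global and decay like free waves. A model case is
\begin{equation}\label{model}
 F_1=(\zeta|u_1|^2+|u_2|^2)u_2,\qquad F_2=|u_1|^2u_1,\qquad \zeta\in\R.
\end{equation}
We shall see that the answer is positive for $\zeta>-2$, and that small solutions can blow up for $\zeta\le-2$.

For the single equation with nonlinearity $\mu|u|^2u$ and $\mu\in\R$, small solutions decay at the free rate and acquire a logarithmic phase \cite{Oz,HN}. For $\Im\mu>0$ there are blow-up solutions \cite{CMZ,CHM}. Kita \cite{Ki} found such solutions with small $L^2$ data, under a restriction on $\Re\mu/\Im\mu$.

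For systems, the expected profile solves the \emph{reduced ODE system}
\begin{equation}\label{ODE}
 i\varphi'=F(\varphi),
\end{equation}
whose flow we denote by $\Phi_s$. Masaki, Segata and Uriya \cite{MSU1} attached to \eqref{F} the matrix
\[
\A=\begin{bmatrix}
c_2-c_3&-c_1+c_8-c_9&-c_7\\ c_5&-c_3+c_{11}&-c_9\\ c_6&-c_4+c_5+c_{12}&-c_{10}+c_{11}
\end{bmatrix}.
\]
It determines $F$ up to a term $\mathcal V(u)u$ with a real quadratic potential $\mathcal V$. Put $\mathcal P_+=\{{}^t(a,b,c):ac>b^2\}$. Global existence, free decay and asymptotics were proved under each of the following hypotheses.
\begin{enumerate}
\item $\ker\A$ meets $\mathcal P_+$ (Li--Sunagawa \cite{LS}, Katayama--Sakoda \cite{KS}).
\item $\ker(\A^2+k^2)$ meets $\mathcal P_+$ for some $k>0$ (Masaki \cite{Ma}).
\item The eigenspaces of two distinct nonzero real eigenvalues meet $\mathcal P_+$ (Masaki--Segata--Uriya \cite[Assumption 1]{MSU2}).
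\item There are three distinct real eigenvalues, subject to an ordering condition, and $\mathcal P_+$ meets both one eigenspace and the sum of the other two \cite[Assumption 2]{MSU2}.
\end{enumerate}
Each proof rests on a conserved quantity of \eqref{ODE}. More recently, Katayama and Masaki, in a work which we know through its description in \cite{MU}, replaced conservation laws by the \emph{bounded weak null condition}:
\begin{itemize}
\item[(B)] $\Phi_s$ is defined for all $s\ge0$, and $|\Phi_s(z)|\le C|z|$.
\end{itemize}
Beyond (B), the results we know concern particular systems. These are triangular systems \cite{MSU1,KMSU} and the integrable system $F=-(u_1^2\ol{u_2},\ol{u_1}u_2^2)$, which is treated in \cite{MSU3} for exponentially localized data.

Here we find all systems \eqref{F} that satisfy (B), and we prove that (B) is necessary for free decay. We then pass from (B) to a general condition which allows growth.

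\subsection{Boundedness of solutions to \eqref{ODE}}
For $\varphi\in\C^2$ let
\[
\rho_j=|\varphi_j|^2,\qquad \mathcal R+i\I=2\ol{\varphi_1}\varphi_2,\qquad y={}^t(\rho_1,\mathcal R,\rho_2).
\]
Let $q(y)=4y_1y_3-y_2^2$. We write $q(\cdot,\cdot)$ for the associated bilinear form and $\perp$ for $q$-orthogonality. A nonzero vector of $\R^3$ is \emph{timelike}, \emph{lightlike} or \emph{spacelike} if $q>0$, $q=0$ or $q<0$, respectively. The map $\varphi\mapsto y$ is onto the convex cone $\mathcal C=\{q\ge0,\ y_1+y_3\ge0\}$, and $|y|\sim|\varphi|^2$. Set $\B={}^t\!\A$.

\begin{proposition}\label{P:flow}
Along $\varphi(s)=\Phi_s(z)$, put $\tau(s)=\int_0^s\I$. Then
\[
y(s)=e^{\tau(s)\B}y(0),\qquad \tau'(s)^2=q(y(s)),\qquad \det D\Phi_s(z)=e^{\tau(s)\tr\A},
\]
where $D$ is the real derivative.
\end{proposition}

Indeed, expanding $\rho_j'=2\Im(\ol{\varphi_j}F_j)$ and $\mathcal R'=2\Im(\ol{\varphi_2}F_1+\ol{\varphi_1}F_2)$ gives the identity $y'=\I\B y$ of \cite{MSU1,Ma}. The second formula is $\I^2=q(y)$. The third holds because the divergence of $-iF$ is $2\Im(\pt_{\varphi_1}F_1+\pt_{\varphi_2}F_2)=\I\tr\A$.

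Eigenvectors are always understood to be real.

\begin{assumption}
One of the following holds.
\begin{itemize}
\item[(S1)] Every eigenvector of $\B$ which lies in $\Ran\B$ is spacelike.
\item[(S2)] $\B$ has a non-real eigenvalue and a lightlike eigenvector.
\item[(S3)] $\ker\B$ is a lightlike line, $\ker\B^2=(\ker\B)^\perp$, and $\B$ has a nonzero eigenvalue with a spacelike eigenvector.
\item[(S4)] $\ker\B$ is a lightlike line, $\ker\B^2=(\ker\B)^\perp$, $\B^3=0$, and $q(\B p)+q(p,\B^2p)<0$ for some $p\notin\ker\B^2$.
\end{itemize}
\end{assumption}

The principal case is (S1); the other three have positive codimension. We also need two conditions modelled on the weak null condition of Lindblad and Rodnianski \cite{LR}:
\begin{itemize}
\item[(W$_0$)] $\Phi_s$ is defined for all $s\ge0$, and $|D\Phi_s(z)|\le Ce^{Cs}$ for $|z|\le1$.
\item[(W)] In addition, $|D\Phi_s(z)^{-1}|\le Ce^{Cs}$ for $|z|\le1$.
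\end{itemize}
By Gronwall's inequality, (B) implies (W).

\begin{theorem}\label{T:ODE}
Let $F$ be of the form \eqref{F}.
\begin{itemize}
\item[(a)] Condition {\rm(B)} holds if and only if Assumption S holds.
\item[(b)] If $\tr\A=0$ or $\ker\B\cap\Ran\B=\{0\}$, then {\rm(W$_0$)} and {\rm(W)} are equivalent.
\end{itemize}
\end{theorem}

\subsection{Main results}
Let $U(t)=e^{it\pt_x^2/2}$ and $\|a\|_{H^{0,m}}=\|\langle x\rangle^ma\|_{L^2}$. Solutions are taken in $C_tL^2\cap L^4_{t,\rm loc}L^\infty$, where they are unique. We state the results for $t\ge0$. For \eqref{F}, the symmetry $u(t)\mapsto\ol{u(-t)}$ gives their counterparts for $t\le0$.

\begin{theorem}\label{T:main}
For $F$ of the form \eqref{F}, the following are equivalent.
\begin{itemize}
\item[(i)] Assumption S holds.
\item[(ii)] Condition {\rm(B)} holds.
\item[(iii)] There are $\eps_0,C>0$ such that, whenever $\eps:=\|u_0\|_{H^{0,1}}\le\eps_0$, the solution of \eqref{NLS} is global and $\|u(t)\|_{L^\infty}\le C\eps t^{-1/2}$ for $t>0$.
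\end{itemize}
If they hold and $\eps$ is small, then $U(-t)u\in C([0,\infty);H^{0,1})$. Moreover, there is a continuous function $\psi^+$ with $\|\psi^+-\widehat{u_0}\|_{L^2\cap L^\infty}\le C\eps^3$ such that
\begin{equation}\label{asym}
\Big\|u(t)-(it)^{-\frac12}e^{\frac{ix^2}{2t}}\Phi_{\log t}\big(\psi^+(\tfrac xt)\big)\Big\|_{L^p}\le C\eps t^{-\frac34+\frac1{2p}+C\eps^2}
\end{equation}
for $t\ge1$ and $2\le p\le\infty$.
\end{theorem}

Thus the main theorem of \cite{MSU2}, together with the decay estimate proved there, holds precisely under Assumption S.

In the next theorem the solutions may decay more slowly than free waves. By a \emph{general cubic system} we mean \eqref{NLS} for $u\in\C^N$, where each $F_j$ is a complex linear combination of the monomials $u_ku_l\ol{u_n}$.

\begin{theorem}\label{T:weak}
Suppose that a general cubic system satisfies {\rm(W)}. If $\eps:=\|e^{|x|}u_0\|_{L^2}$ is sufficiently small, then the solution exists for all $t\ge0$ and
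\begin{equation}\label{growth}
\|U(-t)u(t)\|_{H^{0,m}}\le C_m\eps(1+t)^{C_m\eps^2},\qquad m=1,2,\dots.
\end{equation}
It satisfies \eqref{asym} with $\psi^+$ as in Theorem \ref{T:main}.

Conversely, if all such data give global solutions obeying \eqref{growth} with $m=2$, then {\rm(W$_0$)} holds.
\end{theorem}

In view of Theorem \ref{T:ODE}(b), this is an equivalence for \eqref{F}, unless $\A$ has both a nontrivial Jordan block at $0$ and a nonzero eigenvalue. In particular it is an equivalence whenever $\rank\A=3$.

\begin{theorem}\label{T:blow}
Let $F$ be of the form \eqref{F}, and let $\B$ have a timelike eigenvector with nonzero eigenvalue. For every small $\eps>0$ there is $u_0$ with $\|u_0\|_{H^{0,1}}\le C\eps$ such that $\|u(t)\|_{L^2}\to\infty$ as $t\uparrow e^{1/\eps^2}$.
\end{theorem}

Theorems \ref{T:main} and \ref{T:blow} give the following dichotomy. Its hypothesis holds outside a closed null set of coefficients.

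\begin{corollary}\label{C}
Assume that $\ker\B\cap\Ran\B=\{0\}$ and that $\B$ has no lightlike eigenvector. Then all sufficiently small data in $H^{0,1}$ give global solutions if and only if {\rm(S1)} holds.
\end{corollary}

Finally, Theorem \ref{T:weak} is false for polynomial weights.

\begin{theorem}\label{T:counter}
The four-component system with
\begin{equation}\label{four}
F=i\big(0,\ |u_1|^2u_2,\ |u_2|^2u_3+u_2^2\ol{u_4},\ -|u_2|^2u_4-u_2^2\ol{u_3}\big)
\end{equation}
satisfies {\rm(W)}. For each $m\ge1$, there are arbitrarily small data in $H^{0,m}$ whose solutions exist for all $t\ge0$ and satisfy $\limsup_{t\to\infty}\exp(-t^c)\|u(t)\|_{L^2}=\infty$ for some $c>0$. In particular, \eqref{asym} fails for them.
\end{theorem}

\begin{remark}
Some borderline questions are not settled here. For the matrices excluded from Corollary \ref{C}, we decide free decay, but not always mere global existence. We also do not know whether a two-component system can replace \eqref{four}.
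\end{remark}

\begin{remark}
Apart from the class of data, the implication (ii)$\Rightarrow$(iii) and the asymptotics under (B) belong to the theory of Katayama and Masaki mentioned above. We include a short proof in $H^{0,1}$, based on the scheme of \cite{HN} and the classical nonlinear variation of constants. For wave equations with bounded asymptotic systems, see \cite{Ke,OO}.

Exponential weights and a decreasing radius of analyticity are used in \cite{MSU3}, following Hayashi, Kaikina and Naumkin. For the system considered there, an explicit gauge transformation gives a positive limiting radius and a better error than \eqref{asym}. In Theorem \ref{T:weak} no formula for the flow is available, and we let the radius tend to zero.

The ansatz behind Theorem \ref{T:blow} is that of \cite{CMZ,CHM}. We apply it to the rescaled profile, and this is what makes the data small in the weighted norm.
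\end{remark}

\subsection{Examples}
Each of the hypotheses (1)--(4) implies (S1). To see this, note that a nonzero vector whose Euclidean product with some element of $\mathcal P_+$ vanishes is spacelike. In case (1) this applies to all of $\Ran\B\setminus\{0\}$. In cases (2)--(4), for each $\lambda\in\R$ there is an $\A$-invariant subspace which meets $\mathcal P_+$ and on which $\A-\lambda$ is invertible. That subspace annihilates $\ker(\B-\lambda)$.

In particular, the ordering condition in (4) is unnecessary. Condition (S1) also contains an open set of matrices with non-real eigenvalues, whereas (1)--(4) cover only a null set of such matrices.

For \eqref{model} we have
\[
\B=\begin{bmatrix}\zeta&0&1\\0&0&0\\-1&0&0\end{bmatrix}.
\]
The eigenvectors in $\Ran\B$ are the multiples of ${}^t(-\lambda,0,1)$, where $\lambda$ is a real root of $\lambda^2-\zeta\lambda+1$. On this vector $q=-4\lambda$. Hence (S1) holds for $\zeta>-2$, and Theorem \ref{T:blow} applies for $\zeta\le-2$. The hypotheses (1)--(4) cover only $\zeta=0$ and $\zeta>2$.

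We turn to (W). It depends only on $\A$, because adding $\mathcal V(u)u$ to $F$ multiplies the flow by $\exp(-i\int_0^s\mathcal V(\varphi))$ and preserves its Jacobian determinant. The system of \cite{MSU3} has $\A=\operatorname{diag}(1,0,-1)$ and flow $(z_1e^{isz_1\ol{z_2}},z_2e^{is\ol{z_1}z_2})$. So Theorem \ref{T:weak} applies to it with an arbitrary potential added.

An example of rank three is
\[
\B=\begin{bmatrix}1&0&2\\0&-1&0\\0&0&-1\end{bmatrix},
\]
which violates Assumption S. Let $|z|=1$. Then $|\varphi|^2=e^\tau$, the quantity $H=4|\varphi|^2\rho_2\ge\I^2$ is conserved, and $\I'=H-\I^2$. Hence $|\tau|\le2s$, and the $z$-derivatives of $\I,\tau,y$ grow at most exponentially. Write a solution of the linearized equation as $i\theta\varphi+k$, with $\theta\in\R$ and $k$ orthogonal to $i\varphi$ in $\R^4$. Then $|k||\varphi|$ is comparable to the variation of $(y,\I)$. Also $|\theta'|\lesssim|k||\varphi|$, because $i\varphi$ solves the linearized equation. This proves (W$_0$), and hence (W).

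\smallskip
Section 2 contains the global existence arguments. In Section 3 we prove \eqref{asym} and the converse statements. Section 4 is devoted to Theorems \ref{T:blow} and \ref{T:counter}. Theorem \ref{T:ODE}, which contains (i)$\Leftrightarrow$(ii), is proved in Section 5.

\section{Global existence of small solutions}
In Sections 2 and 3 we consider a general cubic system.

\begin{proposition}\label{P:local}
Let $m\ge1$ and $t_0\in\{0,1\}$. For small $a\in H^{0,m}$ there is a solution on $[0,1]$ with $U(-t_0)u(t_0)=a$ and
\[
\|U(-t)u-a\|_{C([0,1];H^{0,m})}\lesssim\|a\|_{H^{0,m}}^3.
\]
If $t_0=0$ and $\|e^{|x|}a\|_{L^2}$ is small, then $\|e^{3|x|/4}U(-t)u(t)\|_{L^2}\lesssim\|e^{|x|}a\|_{L^2}$ on $[0,1]$.
\end{proposition}

\begin{proof}
The first part is the usual Strichartz contraction for $(x+it\pt_x)^ju$, $j\le m$, in $L^\infty L^2\cap L^4L^\infty$; see \cite{Caz}.

The second part is also standard (cf.\ \cite[Lemma 2.3]{MSU3}), and can be seen as follows. Treat $u$ and $\ol u$ as independent unknowns, with data $e^{i\zeta x}a$ and $e^{-i\zeta x}\ol a$, where $|\Im\zeta|<1$. The $L^2$ Picard iteration converges uniformly in $\zeta$. So the first unknown $u_\zeta(t)\in L^2$ is holomorphic in $\zeta$ and bounded by $C\|e^{|x|}a\|_{L^2}$. For real $\zeta$, Galilean invariance gives $U(-t)u_\zeta(t)=e^{i\zeta x}U(-t)u(t)$. By the identity theorem this persists at $\zeta=\pm3i/4$.
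\end{proof}

For $t=e^s\ge1$ define
\[
w(s)=\mathcal FU(-t)u(t),\qquad E(s)=U(-e^{-s}),\qquad v(s)=E(s)w(s).
\]
The factorization of $U(t)$ gives $u(t,x)=(it)^{-1/2}e^{ix^2/2t}v(s,x/t)$. Put $f=-iF$, regarded as a cubic polynomial vector field on $\R^{2N}$. Then \eqref{NLS} is equivalent to each of the equations
\begin{gather}
\pt_sv=\tfrac i2e^{-s}\pt_\xi^2v+f(v),\label{v}\\
\pt_sw=E^{-1}f(Ew)=f(w)+g,\label{w}
\end{gather}
where
\[
g=(E^{-1}-1)f(Ew)+f(Ew)-f(w).
\]
Equation \eqref{w} is a locally Lipschitz ODE in the algebra $H^1$.

Let $\gamma_p=\frac14+\frac1{2p}$. The symbol of $E$ is $\exp(ie^{-s}\eta^2/2)$, so $\|(E^{\pm1}-1)a\|_{L^2}\lesssim e^{-s/2}\|\pt_\xi a\|_{L^2}$. By the Gagliardo--Nirenberg inequality, for $2\le p\le\infty$,
\begin{equation}\label{rem}
\|(E^{\pm1}-1)a\|_{L^p}\lesssim e^{-\gamma_ps}\|a\|_{H^1},\qquad \|g\|_{L^p}\lesssim e^{-\gamma_ps}\|w\|_{H^1}^3.
\end{equation}

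For the rest of this section assume (W), and let $\eps$ be as in Theorem \ref{T:main} or \ref{T:weak}. Proposition \ref{P:local} gives $\|w(0)\|_{L^p}\le C_1\eps$ for $2\le p\le\infty$. Since $\Phi_s(\ell z)=\ell\Phi_{\ell^2s}(z)$ for $\ell>0$, there is $C_0$ such that
\begin{equation}\label{DPhi}
|D\Phi_s(z)^{\pm1}|\le C_0e^{\nu s}\quad\text{for }|z|\le2C_1\eps,\qquad \nu:=C_0\eps^2.
\end{equation}

\begin{lemma}\label{L:shadow}
Suppose that $\|w(s)\|_{H^1}\le K\eps e^{\lambda s}$ on $[0,S]$, where $0\le\lambda\le\frac1{100}$. If $\eps$ is small in terms of $K$, then $w(s)=\Phi_s(\psi(s))$ for a continuous function $\psi$ with $\psi(0)=w(0)$ and $\|\psi(s)\|_{L^p}\le2C_1\eps$. For $0\le s\le s'\le S$ and $2\le p\le\infty$,
\begin{equation}\label{shadow}
\|\psi(s)-\psi(s')\|_{L^p}+\|w(s)-\Phi_s(\psi(s'))\|_{L^p}\lesssim K^3\eps^3e^{-(\gamma_p-3\lambda-2\nu)s}.
\end{equation}
\end{lemma}

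\begin{proof}
We may assume $\nu\le\frac1{100}$, so that $\gamma_p-3\lambda-2\nu\ge\frac15$. For each $\xi$, solve
\[
\pt_s\psi=D\Phi_s(\psi)^{-1}g,\qquad\psi(0)=w(0).
\]
As long as $|\psi|\le2C_1\eps$ we have $|\pt_s\psi|\le C_0e^{\nu s}|g|$. By \eqref{rem}, the integral of this bound is $O(K^3\eps^3)$. So $\psi$ exists on $[0,S]$ and obeys the stated bounds. The function $\Phi_s(\psi(s))$ solves $z'=f(z)+g$, and therefore equals $w$. Finally, $\Phi_s$ is $C_0e^{\nu s}$-Lipschitz on the ball in \eqref{DPhi}, which bounds the second term of \eqref{shadow}.
\end{proof}

\begin{proposition}\label{P:B}
Under {\rm(B)}, if $\eps=\|u_0\|_{H^{0,1}}$ is small, then $w$ is global, $\|v(s)\|_{L^\infty}\le C\eps$ and $\|w(s)\|_{H^1}\le C\eps e^{C\eps^2s}$.
\end{proposition}

\begin{proof}
Suppose that $\|v\|_{L^\infty}\le M\eps$ on $[0,S]$. Since $\|f(v)\|_{H^1}\lesssim\|v\|_{L^\infty}^2\|w\|_{H^1}$, we get $\|w(s)\|_{H^1}\le C\eps e^{CM^2\eps^2s}$. For $\eps$ small in terms of $M$, Lemma \ref{L:shadow}, (B) and \eqref{rem} give
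\[
\|v(s)\|_{L^\infty}\le\|\Phi_s(\psi(s))\|_{L^\infty}+Ce^{-s/4}\|w(s)\|_{H^1}\le C_2\eps,
\]
with $C_2$ independent of $M$. Take $M=2C_2$ and argue by continuity.
\end{proof}

For $0<t\le1$ we have $\|u(t)\|_{L^\infty}\lesssim t^{-1/2}\|U(-t)u(t)\|_{L^1}\lesssim\eps t^{-1/2}$. Hence (ii) implies (iii).

Without (B), the norm $\|v\|_{L^\infty}$ may grow exponentially in $s$, and the energy estimate above no longer closes. We use instead the norms
\[
\|a\|_\beta=\|e^{\beta|\eta|}\langle\eta\rangle\widehat a\|_{L^2},\qquad0\le\beta\le\tfrac12.
\]
They are algebra norms uniformly in $\beta$, and they are invariant under $E(s)$ and complex conjugation.

\begin{proposition}\label{P:W}
Under {\rm(W)} there are $K,L>0$ with the following property. If $\eps=\|e^{|x|}u_0\|_{L^2}$ is small, then $w$ is global and
\begin{equation}\label{boot}
\|w(s)\|_{\beta(s)}\le K\eps e^{\nu s},\qquad\text{where }\ \beta(s)=\tfrac12e^{-\kappa s},\quad\kappa=L\eps^2.
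\end{equation}
\end{proposition}

\begin{proof}
Proposition \ref{P:local} gives $\|w(0)\|_{1/2}\le C\eps$. Equation \eqref{w} is a locally Lipschitz ODE for each norm $\|\cdot\|_\beta$, uniformly in $\beta$, and $\beta(s)$ decreases. Hence $\|w(s)\|_{\beta(s)}$ is continuous, and the solution continues as long as this norm is bounded.

It therefore suffices to assume \eqref{boot} on $[0,S]$ and to improve it by a factor $2$ at $s=S$. Below, $C$ is independent of $K,L,S,\eps$, and $C_K$ may depend on $K$. We choose $K$ first, then $L\ge16C_0$, and then the bound for $\eps$.

{\bf Step 1}. We compare $w$ on a complex line with a real orbit. If $\|a\|_\beta<\infty$, the $2N$ real components of $a$ extend holomorphically to $|\Im\xi|<\beta$. For $|b|\le\beta$, the Cauchy--Schwarz inequality gives
\[
\|a(\cdot+ib)-a\|_{L^\infty}\lesssim\int\min(1,\beta|\eta|)e^{\beta|\eta|}|\widehat a|\,d\eta\lesssim\beta^{1/2}\|a\|_\beta.
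\]
Fix $b=\pm\beta(S)$ and extend $f$ to $\C^{2N}$ as a polynomial. Apply Lemma \ref{L:shadow} with $\lambda=\nu$, and put
\[
Y(s)=D\Phi_s(\psi(S)),\qquad \Delta(s)=Df\big(w(s,\cdot+ib)\big)-Df\big(\Phi_s(\psi(S))\big).
\]
Since $Df$ is quadratic, \eqref{shadow} and \eqref{boot} yield
\[
\|\Delta(s)\|_{L^\infty}\le C_K\eps e^{\nu s}\big(\eps e^{(\nu-\kappa/2)s}+\eps^3e^{-s/5}\big).
\]
We have $\kappa/2-4\nu\ge\kappa/4$. So, by \eqref{DPhi}, for large $L$ and small $\eps$,
\begin{equation}\label{coef}
\int_0^S\|Y^{-1}\Delta Y\|_{L^\infty}\,ds\le C_K(L^{-1}+\eps^4)\le1.
\end{equation}

{\bf Step 2}. We estimate $g$ with a loss of only half a derivative. The symbol of $E^{\pm1}-1$ is $O(e^{-s/4}|\eta|^{1/2})$. Hence, for $s<S$,
\[
\|g(s)\|_{\beta(S)}\le Ce^{-s/4}(\beta(s)-\beta(S))^{-1/2}\|w(s)\|_{\beta(s)}^3.
\]
Moreover $(\beta(s)-\beta(S))^{-1/2}\le Ce^{\kappa s/2}\big(1+(\kappa(S-s))^{-1/2}\big)$. The singularity at $s=S$ is integrable. Once $4\nu+\kappa/2\le1/8$, we obtain
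\begin{equation}\label{force}
\int_0^Se^{\nu s}\|g(s)\|_{\beta(S)}\,ds\le C_K\eps^3(1+\kappa^{-1/2})\le C_K\eps^2.
\end{equation}

{\bf Step 3}. Let $Z(s)=Y(s)^{-1}\pt_\xi w(s,\cdot+ib)$. Since $\pt_sY=Df(\Phi_s(\psi(S)))Y$, equation \eqref{w} gives
\[
\pt_sZ=Y^{-1}\Delta YZ+Y^{-1}\pt_\xi g(s,\cdot+ib)\qquad\text{in }L^2.
\]
By \eqref{coef}, \eqref{force} and Gronwall's inequality, $\|Z(S)\|_{L^2}\le C\eps+C_K\eps^2\le C\eps$. On the real line, $\|w(S)\|_{L^2}\le C_0e^{\nu S}\|\psi(S)\|_{L^2}\le C\eps e^{\nu S}$. Plancherel's theorem now gives
\[
\|w(S)\|_{\beta(S)}\le C\|w(S)\|_{L^2}+C\sum_\pm\|\pt_\xi w(S,\cdot\pm i\beta(S))\|_{L^2}\le C_3\eps e^{\nu S}.
\]
The constant $C_3$ does not depend on $K$ or $L$, so we may take $K=2C_3$.
\end{proof}

Since $\|a\|_{H^m}\le C_m\beta^{1-m}\|a\|_\beta$, Propositions \ref{P:local} and \ref{P:W} imply \eqref{growth}.

\section{Approximation by the ODE flow}

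\begin{proof}[Proof of \eqref{asym}]
Both Proposition \ref{P:B} and Proposition \ref{P:W} give $\|w(s)\|_{H^1}\le C\eps e^{C\eps^2s}$ for all $s\ge0$. By \eqref{shadow}, $\psi(s)$ converges in $L^2\cap L^\infty$ to a continuous function
\[
\psi^+=w(0)+O(\eps^3)=\widehat{u_0}+O(\eps^3).
\]
Letting $s'\to\infty$ in \eqref{shadow} and using \eqref{rem}, we get
\[
\|v(s)-\Phi_s(\psi^+)\|_{L^p}\le C\eps e^{(-\gamma_p+C\eps^2)s}.
\]
Returning to $u$ multiplies the $L^p$ norm by $t^{-1/2+1/p}$, which gives \eqref{asym}.
\end{proof}

For the converse statements we show that every ODE solution is a limit of rescaled NLS solutions. A function $w$ solves \eqref{w} if and only if $W_\eps(\sigma)=\eps^{-1}w(\sigma/\eps^2)$ solves
\begin{equation}\label{scaled}
\pt_\sigma W_\eps=f_\eps(\sigma,W_\eps):=E(\sigma/\eps^2)^{-1}f\big(E(\sigma/\eps^2)W_\eps\big).
\end{equation}

\begin{lemma}\label{L:limit}
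Let $W\in C([0,\sigma_1];H^1)$ solve $\pt_\sigma W=f(W)$, and let $\sigma_0\in\{0,\sigma_1\}$. Suppose that $W_\eps(\sigma_0)\to W(\sigma_0)$ in $H^1$ as $\eps\to0$. Then the solution of \eqref{scaled} exists on $[0,\sigma_1]$ for small $\eps$, and it converges to $W$ in $C([0,\sigma_1];H^1)$.
\end{lemma}

\begin{proof}
The maps $f_\eps(\sigma,\cdot)$ are Lipschitz on bounded subsets of $H^1$, uniformly in $\eps$ and $\sigma$. For $\sigma>0$, the unitary operators $E(\sigma/\eps^2)^{\pm1}$ tend strongly to the identity. By dominated convergence, $f_\eps(\cdot,W)-f(W)\to0$ in $L^1(0,\sigma_1;H^1)$. Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(ii) and of the converse in Theorem \ref{T:weak}]
Let $|z|,|h|\le1$, and put
\[
W_0(\xi)=(z+\xi h)e^{-\xi^2},\qquad u_0=\eps\mathcal F^{-1}W_0.
\]
Then $\|e^{|x|}u_0\|_{L^2}\le C\eps$, and $W_\eps(0)\to W_0$ in $H^1$ by Proposition \ref{P:local}. Let $W$ be the maximal $H^1$ solution of $\pt_\sigma W=f(W)$ with $W(0)=W_0$. Lemma \ref{L:limit} applies on every compact part of its interval of existence.

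If (iii) holds, then $\|E(\sigma/\eps^2)W_\eps(\sigma)\|_{L^\infty}\le C$, and in the limit $\|W(\sigma)\|_{L^\infty}\le C$. By Gronwall's inequality the $H^1$ norm of $W$ cannot blow up, so $W$ is global. At $\xi=0$ we obtain $|\Phi_\sigma(z)|\le C$. Scaling gives (B).

If \eqref{growth} holds with $m=2$, then $\|W_\eps(\sigma)\|_{H^2}\le Ce^{C\sigma}$. By weak lower semicontinuity $W$ obeys the same bound, so it is global. Then
\[
|D\Phi_\sigma(z)h|=|\pt_\xi W(\sigma,0)|\le Ce^{C\sigma},
\]
which is (W$_0$).
\end{proof}

\section{Blow-up and rapid growth of small solutions}

\begin{proof}[Proof of Theorem \ref{T:blow}]
{\bf Step 1}. We reduce to a single equation. Let $\B p=\lambda p$, with $p\in\mathcal C$ timelike and $\lambda\ne0$. Choose $z\in\C^2$ with $y=p$. After conjugating $z$ if necessary, $\lambda\I>0$ at $z$.

By Proposition \ref{P:flow}, the flow multiplies $(y,\I)$ by $e^{\lambda\tau(s)}$. These quantities determine $\varphi$ up to a phase, so $\Phi_s(z)\in\C z$. Hence $F(z)=\mu z$ with $2\Im\mu=\lambda\I>0$. Rescale $z$ so that $\mu=\gamma+i/2$ with $\gamma\in\R$. On the line $\C z$, the system is the single equation with nonlinearity $\mu|u|^2u$.

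For this equation put $v(s)=\eps V(r)$, $r=1-\eps^2s$ and $\alpha=-\frac12+i\gamma$. Then \eqref{v} becomes
\begin{equation}\label{V}
\mathcal E(V):=\pt_rV+ih(r)\pt_\xi^2V-\alpha|V|^2V=0,\qquad h(r)=\tfrac12\eps^{-2}e^{-(1-r)/\eps^2}.
\end{equation}
We work on $0<r\le\frac12$, where $h\le h_*:=h(\frac12)$. Note that $h_*\to0$ as $\eps\to0$. All constants below are independent of $\eps$.

{\bf Step 2}. We construct an approximate solution. Let $K$ be a large integer, to be fixed in terms of $\gamma$ alone. Set
\[
n=2K+3,\quad J=2n+1,\quad\delta=\tfrac1{4J},\quad\omega=r+\xi^{4J},\quad V_0=\omega^\alpha.
\]
Then $\pt_rV_0=\alpha|V_0|^2V_0$ and $\|V_0(r)\|_{L^2}^2=cr^{-1+\delta}$. A computation gives
\[
\mathcal E(V_0(1+\zeta))=V_0\big(\pt_r\zeta-2\alpha\omega^{-1}\Re\zeta-\mathcal N(\zeta)\big),
\]
where
\[
\mathcal N(\zeta)=\alpha\omega^{-1}(|\zeta|^2+2\zeta\Re\zeta+|\zeta|^2\zeta)-ihV_0^{-1}\pt_\xi^2(V_0(1+\zeta)).
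\]
The equation $\pt_r\zeta-2\alpha\omega^{-1}\Re\zeta=a$ has the solution $\zeta=\mathcal Ga$ given by
\[
\Re\zeta=\int_0^r\frac{\omega(r')}{\omega(r)}\Re a(r')\,dr',\qquad
\Im\zeta=\int_0^r\big(2\gamma\omega^{-1}\Re\zeta+\Im a\big)(r')\,dr'.
\]

Write $a\in S(\theta,l)$ if $\|\pt_\xi^ja(r)\|_{L^\infty}\le Cr^{\theta-j\delta}$ for $0\le j\le l$. The orders $\theta$ add under multiplication. From $|\pt_\xi^j\omega|\le C\omega r^{-j\delta}$ we get, for every $l$,
\[
\omega^{-1}\in S(-1,l),\qquad V_0^{-1}\pt_\xi^jV_0\in S(-j\delta,l).
\]
We also get $|\pt_\xi^j(\omega(r')/\omega(r))|\le C(r')^{-j\delta}$ for $r'\le r$. Since $J\delta=\frac14$, the operator $\mathcal G$ maps $S(\theta,l)$ to $S(\theta+1,l)$ when $\theta\ge-\frac12$ and $l\le J$.

Define $\zeta_0=0$ and $\zeta_{j+1}=\mathcal G\mathcal N(\zeta_j)$. We have $\mathcal N(0)\in h_*S(-\frac12,J)$. By induction, for $1\le j\le n$,
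\begin{align*}
\zeta_j-\zeta_{j-1}&\in h_*S(\tfrac j2,J-2j+2),\\
\mathcal N(\zeta_j)-\mathcal N(\zeta_{j-1})&\in h_*S(\tfrac{j-1}2,J-2j).
\end{align*}
Indeed, every $\zeta_j$ has order $\frac12$, so the first part of $\mathcal N$ lowers the order of a difference by $\frac12$. The second part lowers it by $2\delta\le\frac12$.

Let $V_*=V_0(1+\zeta_n)$. Then $\mathcal E(V_*)=V_0(\mathcal N(\zeta_{n-1})-\mathcal N(\zeta_n))$. For small $\eps$ it follows that
\[
\|\mathcal E(V_*)\|_{H^1}\le Ch_*r^K,\qquad\tfrac12|V_0|\le|V_*|\le2r^{-1/2},\qquad\|\pt_\xi V_*\|_{L^2}\le Cr^{-3/4}.
\]

{\bf Step 3}. We solve for $R=V-V_*$ by Duhamel's formula from $r=0$. The linear propagator of \eqref{V} is unitary on $L^2$ and commutes with $\pt_\xi$. We work in the unit ball of the norm
\[
\|R\|_X=\sup_{0<r\le r_0}\max\big(r^{-K-1}\|R\|_{L^2},\,r^{-K}\|\pt_\xi R\|_{L^2}\big).
\]
Note that $\|R\|_{L^\infty}\le r^{K+1/2}\|R\|_X$, so $|V_*+R|\le3r^{-1/2}$ on this ball. Let $d$ be the difference of the cubic terms at $V_*+R_1$ and $V_*+R_2$. Then
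\begin{align*}
\|d\|_{L^2}&\le C_*r^K\|R_1-R_2\|_X,\\
\|\pt_\xi d\|_{L^2}&\le(C_*r^{K-1}+Cr^{K-3/4})\|R_1-R_2\|_X,
\end{align*}
where $C_*$ depends only on $\gamma$. So the Duhamel map has Lipschitz constant at most $C_*/K+Cr_0^{1/4}$, and it sends $0$ to an element of norm $O(h_*)$.

Fix $K\ge4C_*$, and then fix $r_0$ small. For small $\eps$ we obtain a fixed point with $\|R\|_X\le Ch_*$. Thus $\|V(r)\|_{L^2}\to\infty$ as $r\downarrow0$, and $V(r_0)\to V_0(r_0)$ in $H^1$ as $\eps\to0$.

{\bf Step 4}. Apply Lemma \ref{L:limit} with $W(\sigma)=V_0(1-\sigma)$ and $\sigma_0=\sigma_1=1-r_0$. It shows that the solution extends backward to $t=1$, with $\|U(-1)u(1)\|_{H^{0,1}}\le C\eps$. Proposition \ref{P:local} extends it to $t=0$, with $\|u_0\|_{H^{0,1}}\le C\eps$. The value $r=0$ corresponds to $t=e^{1/\eps^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter}]
For \eqref{four}, the flow is $\varphi_1=z_1$, $\varphi_2=e^{|z_1|^2s}z_2$ and
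\[
\begin{bmatrix}\varphi_3\\ \ol{\varphi_4}\end{bmatrix}
=\Big(1+\mathscr N\int_0^se^{2|z_1|^2s'}ds'\Big)\begin{bmatrix}z_3\\ \ol{z_4}\end{bmatrix},\qquad
\mathscr N=\begin{bmatrix}|z_2|^2&z_2^2\\-\ol{z_2}^2&-|z_2|^2\end{bmatrix},
\]
because $\mathscr N^2=0$. This gives (W$_0$). The divergence of $f$ is $2|\varphi_1|^2\ge0$, so $\det D\Phi_s\ge1$, and (W) follows. We shall see that dispersion destroys the cancellation $\mathscr N^2=0$ at high frequencies.

{\bf Step 1}. We fix the first two components. Let $\widehat{u_{1}(0)}=\widehat{u_{2}(0)}=\psi_1:=\eps e^{-\xi^2}$. Here $\eps$ is fixed and small in terms of $m$, and constants may now depend on it. Apply Theorem \ref{T:weak} with $u_3=u_4=0$. By \eqref{growth} and \eqref{v}, the functions $v_2,\pt_sv_2,\pt_\xi v_2,\pt_\xi^2v_2$ are $O(e^{s/400})$ in $L^\infty$. Since $v_1=E(s)\psi_1$, we also have
\[
\pt_s(e^{-s\psi_1^2}v_2)=e^{-s\psi_1^2}\big(\tfrac i2e^{-s}\pt_\xi^2v_2+(|v_1|^2-\psi_1^2)v_2\big)=O(e^{-s/2})\quad\text{in }H^{m+2}.
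\]
Hence $v_2=e^{s\psi_1^2}\psi_2+O(e^{-s/3})$ in $H^m$, for an even function $\psi_2\in H^{m+2}$. This function is the second component of $\psi^+$, so $\psi_2(0)\neq0$ by the bound for $\psi^+-\widehat{u_0}$.

As $\psi_2$ is even and has two bounded derivatives,
\[
|\psi_2(\xi)|^2\le|\psi_2(0)|^2(1+C\min(\xi^2,1)).
\]
On the other hand $\psi_1^2\le\eps^2-c\min(\xi^2,1)$. Put $\Lambda(s)=|\psi_2(0)|^2e^{2\eps^2s}$. For large $s$ we conclude that
\begin{equation}\label{max}
|v_2|^2\le\Lambda+Ce^{-s/4},\qquad\big||v_2|^2-\Lambda\big|\le Ce^{s/200}|\xi|+Ce^{-s/4}.
\end{equation}

{\bf Step 2}. The pair $(v_3,v_4)$ solves a real-linear system, for which
\[
\frac d{ds}\|(v_3,v_4)\|_{L^2}^2=2\int|v_2|^2(|v_3|^2-|v_4|^2)\,d\xi.
\]
Let $S$ be large and $G(s)=\exp\int_S^s\Lambda$. By \eqref{max}, the propagator from $s'$ to $s$ has $L^2$ norm at most $2G(s)/G(s')$ for $S\le s'\le s$.

Choose $\chi\in C_c^\infty(-1,1)$ with $\|\chi\|_{L^2}=1$. Put $k=e^{9S/10}$ and $\ell=e^{-S/20}$. For $S\le s\le3S/2$ define
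\[
a_3=G(s)\ell^{-1/2}\chi(\xi/\ell)e^{i(k\xi+k^2e^{-s}/2)},\qquad a_4=ik^{-2}e^sv_2^2\,\ol{a_3}.
\]
The operator $\pt_s-\frac i2e^{-s}\pt_\xi^2$ annihilates the oscillating exponential in $a_3$, and multiplies its conjugate by $ik^2e^{-s}$. So the leading terms cancel when $(a_3,a_4)$ is inserted into the linear system. In $L^2$, the remaining terms are bounded by
\[
CG(s)\Big(e^{-s}(k\ell^{-1}+\ell^{-2})+\sup_{|\xi|\le\ell}\big||v_2|^2-\Lambda\big|+k^{-2}e^{s}e^{s/100}\Big)\le Ce^{-S/25}G(s).
\]
Let $(v_3,v_4)$ be the exact solution which equals $(a_3,a_4)$ at $s=S$. Duhamel's formula gives
\[
\|(v_3,v_4)(3S/2)\|_{L^2}\ge\tfrac12G(3S/2)\ge\tfrac12\exp(ce^{3\eps^2S}).
\]

{\bf Step 3}. By Step 1, $\|v_2(s)\|_{H^m}^2\le C(1+s)^{2m}e^{2\eps^2s}$. Gronwall's inequality, applied backward from $S$, yields
\[
\|(v_3,v_4)(0)\|_{H^m}\le\exp(CS^{2m+1}e^{2\eps^2S}).
\]
Hence, at every large time $t=e^{3S/2}$, the solution operator from $H^m$ to $L^2$ has norm at least $\exp(c't^{2\eps^2})$. By the uniform boundedness principle, there is $(v_3,v_4)(0)\in H^m$ such that
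\[
\limsup_{t\to\infty}\exp(-t^{\eps^2})\|(v_3,v_4)(\log t)\|_{L^2}=\infty.
\]
By linearity we may take its norm below $\eps$. Proposition \ref{P:local} continues the full solution from $t=1$ back to $t=0$. There $\|u_0\|_{H^{0,m}}\le C_m\eps$, with $C_m$ independent of $\eps$.
\end{proof}

\section{Classification of the reduced ODE systems}
We use two elementary facts about a lightlike vector $e_1\in\mathcal C$. First, $q(e_1,\cdot)>0$ on $\mathcal C\setminus\R e_1$. Second, $q<0$ on $e_1^\perp\setminus\R e_1$.

\begin{proof}[Proof of Theorem \ref{T:ODE}(a): sufficiency]
It is enough to prove $|y(s)|\le C|y(0)|$ on the interval of existence. By Proposition \ref{P:flow} and continuity, $e^{\theta\B}y(0)\in\mathcal C$ for all $\theta$ between $0$ and $\tau(s)$.

{\bf Case (S1)}. Suppose that the bound fails. Normalizing the end points of the arcs, we find unit vectors $p_n$ and numbers $T_n$ such that $e^{\theta\B}p_n\in\mathcal C$ for $\theta$ between $0$ and $T_n$, and $e^{T_n\B}p_n\to0$. Necessarily $|T_n|\to\infty$. After passing to a subsequence, and replacing $\B$ by $-\B$ if needed, we have $T_n\to+\infty$ and $p_n\to p$.

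Since $p_n-e^{T_n\B}p_n\in\Ran\B$, the unit vector $p$ belongs to
\[
\mathcal K=\{y\in\Ran\B:\ e^{\theta\B}y\in\mathcal C\text{ for all }\theta\ge0\}.
\]
This is a closed convex cone, and its section $\{y_1+y_3=1\}$ is compact. For large $\ell$, the operator $(\ell-\B)^{-1}=\int_0^\infty e^{-\ell\theta}e^{\theta\B}d\theta$ maps $\mathcal K\setminus\{0\}$ into itself. By Brouwer's theorem on the section, it has an eigenvector in $\mathcal K$. This is an eigenvector of $\B$ in $\Ran\B\cap\mathcal C$, contrary to (S1).

{\bf Case (S2)}. Let $e_1\in\mathcal C$ be the lightlike eigenvector, and let $\alpha\pm i\omega$, $\omega>0$, be the non-real eigenvalues. If $y(0)\in\R e_1$, then $q(y(s))=0$ for all $s$, so $\tau\equiv0$.

Otherwise, since $q(e_1,\cdot)$ descends to $\R^3/\R e_1$, we have
\[
q(e_1,e^{\theta\B}y(0))=ce^{\alpha\theta}\cos(\omega\theta+\theta_0),\qquad c\ne0.
\]
This function is nonnegative between $0$ and $\tau(s)$. Hence $|\tau(s)|\le\pi/\omega$, and the bound follows.

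{\bf Case (S3)}. Choose a basis with $e_1\in\mathcal C\cap\ker\B$, $\B e_2=e_1$ and $\B e_3=\mu e_3$, $\mu\ne0$. By rescaling $e_3$ and adding a multiple of $e_1$ to $e_2$, we arrange that $q(e_1,e_3)=\frac12$ and $q(e_2,e_3)=0$. For $y=ae_1+be_2+ce_3$ we then have
\[
q(y)=ac-\alpha b^2-\beta c^2,\qquad\alpha,\beta>0,
\]
and $c\ge0$ on $\mathcal C$. Along a solution, $a=a_0+b\tau$, $b$ is constant, and $c=c_0e^{\mu\tau}$.

If $c_0=0$, then $b=0$ and $y$ is constant. If $c_0>0$, then $a\ge\alpha b^2/c+\beta c$. This gives $|y|\sim a$ and $\alpha b^2/a\le c\le a/\beta$. For $b=0$, $a$ is constant. For $b\ne0$, the bounds for $c$ at the times $0$ and $s$ yield
\[
|a-a_0|=|b\tau|\le\frac{|b|}{|\mu|}\log\frac{aa_0}{\alpha\beta b^2}\le C\sqrt{aa_0}.
\]
Therefore $a\le Ca_0$.

{\bf Case (S4)}. Let $e_3=p$, $e_2=\B p$, $e_1=\B^2p$, and write $y=ae_1+be_2+ce_3$. Then $c$ and $H=2ac-b^2$ are conserved. With $d=q(e_2)+q(e_1,e_3)<0$, we have
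\begin{align*}
q(y)&=2q(e_1,e_3)ac+q(e_2)b^2+2q(e_2,e_3)bc+q(e_3)c^2\\
&=q(e_1,e_3)H+db^2+2q(e_2,e_3)bc+q(e_3)c^2.
\end{align*}
On $\mathcal C$, the first line and $q(e_2)<0$ give $b^2\lesssim|ac|+c^2$. The second line gives $b^2\lesssim|H|+c^2$. If $c=0$, then $b=0$ and $y$ is constant. If $c\neq0$, the two inequalities show that $|y|\sim|c|+|H|/|c|$, and the right-hand side is conserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ODE}(a): necessity]
Consider a compact arc $\theta\mapsto e^{\theta\B}p$ of timelike vectors. Up to sign it lies in $\mathcal C$. Along it $|\tau'|=\sqrt q$ is bounded below, and the sign of $\I(0)$ is at our disposal. So solutions of \eqref{ODE} traverse the arc in finite time, in either direction. Thus (B) implies
\begin{equation}\label{arc}
\sup|e^{\theta\B}p|\le C\inf|e^{\theta\B}p|\quad\text{on every interval where }q(e^{\theta\B}p)>0.
\end{equation}
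Assume (B), and suppose that (S1) fails.

{\bf Case 1}. Some eigenvector $e_1\in\mathcal C$ has an eigenvalue $\lambda\ne0$. By \eqref{arc}, $e_1$ is lightlike.

Suppose that all eigenvalues are real. The functions $\theta\mapsto q(e_1,e^{\theta\B}p)$, $p\in\R^3$, form a nonzero finite-dimensional space on which $d/d\theta$ acts with real eigenvalues. So there are $p$ and $\mu\in\R$ with $q(e_1,e^{\theta\B}p)=e^{\mu\theta}$. Given $T$, for small $\delta>0$ we have
\[
q\big(e^{\theta\B}(e_1+\delta p)\big)=2\delta e^{(\lambda+\mu)\theta}+O(\delta^2)>0\qquad(0\le\theta\le T).
\]
Letting $\delta\to0$ in \eqref{arc} gives $e^{|\lambda|T}\le C$ for every $T$, which is absurd. Hence (S2) holds.

{\bf Case 2}. All eigenvectors with nonzero eigenvalue are spacelike. Then there is a nonzero $e_1\in\mathcal C\cap\ker\B\cap\Ran\B$.

If $\B e_2=e_1$, then $e^{\theta\B}e_2=e_2+\theta e_1$. By \eqref{arc}, this vector cannot be timelike for all $\theta$ in a half-line. Therefore $q(e_1)=0$, and $q(e_1,e_2)=0$ for every such $e_2$. We may add any element of $\ker\B$ to $e_2$, so $\ker\B\subset e_1^\perp=\operatorname{span}\{e_1,e_2\}$. It follows that $\ker\B=\R e_1$ and $\ker\B^2=e_1^\perp$.

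If the third eigenvalue is nonzero, we have (S3). Otherwise $\B^3=0$. For $p\notin\ker\B^2$, the function $q(e^{\theta\B}p)$ is then a polynomial of degree at most two, and the coefficient of $\theta^2$ is $q(\B p)+q(p,\B^2p)$. Replacing $p$ by $p+ke_1$ adds the constant $2kq(e_1,p)$, which can be made arbitrarily large. If the coefficient of $\theta^2$ were nonnegative, we would obtain an unbounded timelike half-orbit, contrary to \eqref{arc}. Hence (S4) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ODE}(b)]
Assume (W$_0$), and let $|z|\le1$. By Cramer's rule and Proposition \ref{P:flow}, it suffices to show that $|\tau(s)\tr\A|\le Cs$. This is trivial if $\tr\A=0$.

Suppose then that $\ker\B\cap\Ran\B=\{0\}$. All eigenvalues on the imaginary axis are semisimple. Let $T=\tau(s)>0$; the other sign is symmetric. Condition (W$_0$) gives $|y(s)|\le Ce^{Cs}$. We split $y(0)$ into its unstable and centre-stable parts, and obtain
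\[
|e^{\theta\B}y(0)|\le C+Ce^{-c(T-\theta)}e^{Cs}\qquad(0\le\theta\le T).
\]
So there is $C'$ such that $|\tau'|\lesssim|y|\le C$ whenever $\tau\in[0,T-C's]$. This interval, if it is not empty, is crossed within time $s$. Hence $T-C's\le Cs$, which completes the proof.
\end{proof}

\end{document}
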